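\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\q}{\mathfrak q}
\newcommand{\cA}{\mathcal A}
\newcommand{\UIPQ}{\textup{\textsf{UIPQ}}}
\newcommand{\br}{\textup{\textsf{b}}}

\begin{document}

\title{The uniform infinite planar quadrangulation has exponentially
fewer self-avoiding walks than expected}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that the quenched connective constant of the uniform infinite planar
quadrangulation ($\UIPQ$) is strictly smaller than its annealed connective
constant $9/2$. This answers a question of Caraceni and Curien. The disorder
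in this problem is marginal, and the proof rests on two logarithmic
estimates, both derived from exact laws of minimal labels in Schaeffer-type
encodings. We also obtain a version for large finite quadrangulations, and we
show that the annealed model lives on exponentially unlikely maps.
\end{abstract}

\section{Introduction}
The uniform infinite planar quadrangulation $Q_\infty$, or $\UIPQ$, is the
local limit of uniform rooted quadrangulations of the sphere~\cite{Kr,ChDu}.
For a rooted quadrangulation $\q$, let $c_n(\q)$ be the number of
self-avoiding walks with $n$ edges whose first step is the root edge. Slitting
the map along such a walk produces a quadrangulation with a simple boundary,
and these can be counted exactly. As a result~\cite{BoGu,CaCu},
\begin{equation}\label{eq:annealed}
\E[c_n(Q_\infty)]\asymp \sqrt n\,(9/2)^n .
\end{equation}
The number $9/2$ is called the \emph{annealed connective constant}.

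The annealed model, in which the map and the walk are sampled together, goes
back to Duplantier and Kostov~\cite{DuKo} and is well understood. Caraceni and
Curien~\cite{CaCu} proved that the annealed walk is diffusive, and that the
lattice carrying a two-sided infinite walk has a law singular to that of the
$\UIPQ$. Gwynne and Miller~\cite{GwMi} identified the scaling limit as
SLE$_{8/3}$ on a $\sqrt{8/3}$-Liouville quantum gravity surface.

Much less is known about walks on a fixed sample of the $\UIPQ$.
By~\eqref{eq:annealed}, the \emph{quenched connective constant}
$\limsup_n c_n(Q_\infty)^{1/n}$ is at most $9/2$, and it is asked
in~\cite{CaCu} whether the two constants coincide. To our knowledge, the bound
$9/2$ has not been improved since. Our main result answers the question in the
negative.

\begin{thm}\label{thm:main}
There are constants $\mu<9/2$ and $c,C>0$ such that for all $n\geq1$,
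\[
\P\big(c_n(Q_\infty)>\mu^n\big)\leq Ce^{-cn}.
\]
In particular, almost surely, the number of self-avoiding walks of length $n$
started from any given vertex of the $\UIPQ$ is at most $\mu^{n+o(n)}$.
\end{thm}

The strategy of the proof is described at the beginning of
Section~\ref{sec:proof}. Section~\ref{sec:further} contains the consequences
for finite quadrangulations and for the annealed model.

The difficulty is that the problem is borderline. An annealed walk of length
$n$ has diameter of order $\sqrt n$, so it lives in a ball with about $n^2$
edges. It biases the geometry along $n$ of these edges, which is exactly the
size of the Gaussian fluctuations in the ball. Estimates that are only
correct up to logarithmic factors therefore cannot decide the question.

We obtain sharp enough estimates by following Baur, Miermont and
Richier~\cite{BaMiRi}. To decide whether geodesic rays return to the boundary
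of the half-planar quadrangulation, which is another borderline problem, they
encode the boundary by a treed bridge, follow maximal geodesics, and compute
the exact law of the minimal label over an excursion of the bridge. For us the
boundary is the slit walk. The same geodesics and the same law show that the
walk is compact on every scale, outside an event of stretched exponential
probability (Lemma~\ref{lem:compact}). The exact law of the minimal label in a
single tree, on which their computation is built, also gives a sharp
exponential moment for the volume growth on all scales at once
(Lemma~\ref{lem:quartic}).

The closest result to Theorem~\ref{thm:main} is due to Lacoin~\cite{La2}, who
separated the two connective constants on supercritical planar percolation
clusters. We borrow from~\cite{GiLaTo,La1,La2} the idea of detecting marginal
disorder by a quadratic form. Their coarse graining uses a fixed underlying
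lattice, which is not available here. We replace it by surgery on the map, in
the manner of Kesten's pattern theorem~\cite{Ke} and its analog for
maps~\cite{BeGaRi}, and by a count of lattice animals as in~\cite{CoGaGrKe}.

\section{Quadrangulations and self-avoiding walks}
Throughout, $c$ and $C$ are positive constants that may change from line to
line, $d$ is the graph distance, and $x=2/9$.

\subsection{Boltzmann weights and slit walks}
Quadrangulations are planar and rooted at an oriented edge, and they may have
multiple edges. A walk is a sequence of concatenated edges. It is
\emph{self-avoiding} if its vertices $\gamma(0),\gamma(1),\ldots$ are distinct.
We write $\Gamma_n(\q)$ for the set of self-avoiding walks with $n$ edges that
start with the root edge.

A finite quadrangulation with $m\geq1$ faces gets the weight $w(\q)=12^{-m}$.
The quadrangulations with $m$ faces have total weight of order $m^{-5/2}$, so
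$w$ is a finite measure. We let $\nu_n$ be the measure on pairs $(\q,\gamma)$
with $\gamma\in\Gamma_n(\q)$ that gives mass $w(\q)x^n$ to each pair.

Slitting $\q$ along $\gamma$ is a bijection from these pairs onto the
quadrangulations with a simple boundary of length $2n$, rooted on the
boundary. Let $a_{m,p}$ be the number of quadrangulations with $m$ inner faces
and a simple boundary of length $2p$. By~\cite{BoGu},
\[
12^{-m}x^p\,a_{m,p}=2p\binom{3p}{p}\Big(\frac4{27}\Big)^p\cdot
\frac{2^{-2m-p}}{(2m+p)(2m+p+1)}\binom{2m+p+1}{m+2p}.
\]
By Stirling's formula, this is at most $C\sqrt p\,(m+p)^{-5/2}$. Hence
\begin{equation}\label{eq:mass}
\text{the total mass of $\nu_n$ is bounded uniformly in $n$.}
\end{equation}
The same formula shows that for every $K\geq1$ there is $c_K>0$ such that for
$p$ large,
\begin{equation}\label{eq:thin}
12^{-m}x^p\,a_{m,p}\geq c_K\,p^{-9/2}\qquad\text{when }m=\lfloor p^2/K\rfloor .
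\end{equation}

We also need quadrangulations with a general boundary. Give the weight
$12^{-m}8^{-P}$ to one with $m$ inner faces and perimeter $2P$, including the
vertex map for $P=0$. The total weight for a given $P$ is
$2\cdot4^{-P}\binom{2P}{P}/((P+1)(P+2))$, see~\cite{BoGu,CuMi}. These numbers
sum to $4/3$, and after normalization $P$ has mean $1$.

\subsection{Schaeffer-type encodings}\label{sec:encodings}
A \emph{labeled tree} is a rooted plane tree with integer labels that differ
by at most one along each edge. Let $\rho_k$ be the probability measure on
labeled trees with root label $k$ that gives mass $12^{-m}/2$ to each tree
with $m$ edges. In the encodings below, the edges of the map join each corner
to its \emph{successor}, which is the next corner in contour order whose label
is smaller by one. Corners without a successor are joined to an extra vertex.

\smallskip\noindent\textbf{(a)} Quadrangulations with $m$ faces are in
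bijection with labeled trees with $m$ edges, positive labels and root label
$1$~\cite{Sc,ChDu}. The labels are the distances to the root vertex. The edges
of the map correspond to the corners of the tree, a corner with label $i$
giving an edge between distances $i$ and $i-1$.

\smallskip\noindent\textbf{(b)} A tree with law $\rho_0$ and a fair sign encode
a pointed quadrangulation with law proportional to $w$. If the tree is
conditioned to survive, it has an infinite spine and encodes the
$\UIPQ$~\cite{CuMeMi}. In both cases the root of the tree is an endpoint of
the root edge. Every path of the map between two vertices of the tree visits a
label that is at most the minimal label on the tree path between them. This is
the \emph{cactus bound}~\cite{CuMeMi,CuLG}.

\smallskip\noindent\textbf{(c)} Let $\br$ be a simple random walk started from
$0$. At each down-step $i$, attach an independent tree with law
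$\rho_{\br(i)}$. On the event $\br(2P)=0$, the first $2P$ steps and their trees
form a \emph{treed bridge}. Treed bridges are in bijection with pointed
quadrangulations with a general boundary of length $2P$~\cite{BoDFGu,Be,CuMi},
and the probability of a treed bridge is the weight $12^{-m}8^{-P}$ of its
map. The $i$-th vertex $\varphi(i)$ along the boundary is incident to the first
corner with label $\br(i)$ from position $i$ on, in cyclic order. It is the
extra vertex if there is no such corner. The iterated successors form the
\emph{maximal geodesic} from $\varphi(i)$. It visits the first corners after
position $i$ with labels $\br(i)-1,\br(i)-2,\ldots$, and ends at the extra
vertex.

\smallskip
We use two exact laws. First, by~\cite[Proposition 2.4]{ChDu}, see
also~\cite{BaMiRi}, the $\rho_0$-probability that some label is at most $-m$
equals $\psi_m=2/((m+1)(m+2))$. One checks directly that
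\begin{equation}\label{eq:psi}
\tfrac13(\psi_{m-1}+\psi_{m+1}-2\psi_m)=\frac{\psi_m^2}{1-\psi_m},\qquad m\geq1.
\end{equation}
Second, in the setting of (c), let $H_j$ be the hitting time of $-j$ by $\br$,
and let $-j-\Delta_j$ be the minimal label in the trees attached during
$[H_j,H_{j+1})$. The $\Delta_j$ are i.i.d., and
by~\cite[Proposition 1]{BaMiRi},
\begin{equation}\label{eq:Delta}
\P(\Delta_0\geq m)=\frac1{m+1},\qquad m\geq1 .
\end{equation}

\subsection{Networks}
A \emph{network} is a quadrangulation with a simple boundary of length two and
$L\geq1$ inner faces. It has $L+2$ vertices and $2L+1$ edges. Its two boundary
vertices are ordered and are called its \emph{poles}. By gluing the two
boundary edges, we identify networks with rooted quadrangulations with $L$
faces. A \emph{crossing} of a network is a self-avoiding walk from the first
pole to the second that uses no boundary edge. For a set $\cA$ of networks
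with $L$ inner faces, we put
\[
w(\cA)=12^{-L}\,\#\cA,\qquad
w^\times(\cA)=12^{-L}\sum_{N\in\cA}\ \sum_{\pi\text{ crossing of }N}x^{|\pi|-1},
\]
where $|\pi|$ is the number of edges of $\pi$.

Any oriented edge of a quadrangulation can be replaced by a network.
Conversely, a \emph{copy} of $N$ in $\q$ is a closed disk bounded by a
$2$-cycle which, for a given order of the two vertices, is isomorphic to $N$.
A copy can be collapsed to a single edge. For $\gamma\in\Gamma_n(\q)$, let
$I_\cA(\q,\gamma)$ be the set of times at which $\gamma$ begins a crossing of
a copy of a network in $\cA$, where we only count copies that do not contain
the root edge.

\begin{lemma}\label{lem:overlap}
Suppose that $\q$ has more than $2L$ faces. If two copies of networks with $L$
inner faces have a face in common, then they have the same set of poles.
\end{lemma}
\begin{proof}
Otherwise the two bounding cycles share at most one vertex. The two disks are
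then nested, have disjoint interiors, or cover the sphere. Nested disks with
the same number of faces are equal, and the other two cases contradict the
assumptions.
\end{proof}

\section{Proof of the main result}\label{sec:proof}
Our \textbf{general strategy} is to find a set $\cA$ of networks that annealed
walks cross often, but that a typical map hardly contains. Outside an
exponentially small part of $\nu_n$, the walk crosses networks of $\cA$ with a
density of order at least $w^\times(\cA)/L$ (Lemma~\ref{lem:pattern}). If
$w(\cA)$ is smaller than a fixed power of this density, then a typical map
contains no such walk at all (Lemma~\ref{lem:animal}). The main step is
Proposition~\ref{prop:key}, which constructs such a set $\cA$. It relies on
the two estimates that we prove first. We work with the measure $w$ on finite
maps and pass to the $\UIPQ$ at the end.

\subsection{Volume growth and compactness of the walk}
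For a vertex $v$ of $\q$, set
\[
U(\q,v)=\sum_{e\text{ edge of }\q}\big(d(v,e)+4\big)^{-4},
\]
where $d(v,e)$ is the distance from $v$ to the nearer endpoint of $e$. Since
balls of radius $r$ have volume of order $r^4$, each dyadic scale typically
contributes a constant to this sum.

\begin{lemma}\label{lem:quartic}
Writing $\varrho$ for the root vertex, we have
$\sum_\q w(\q)\,e^{U(\q,\varrho)/4}\leq2$.
\end{lemma}
\begin{proof}
We use encoding (a). A tree edge whose parent has label $m$ accounts for two
corners, both with label at least $m-1$. It therefore contributes at most
$2(m+2)^{-4}$ to $U(\q,\varrho)$. Put $\phi_m=\psi_m/2$, so that
$\exp(\frac12(m+2)^{-4})\leq1+\phi_m^2$. It suffices to bound the total weight
$T_1$ of the positively labeled trees with root label $1$, where an edge with
parent label $m$ weighs $g_m=(1+\phi_m^2)/12$.

Let $T_m^{(j)}$ be the weight of such trees with root label $m$ and height at
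most $j$, and let $T^{(j)}_0=0$. For $m\geq1$ we have $T^{(0)}_m=1$ and
\[
T_m^{(j+1)}=\sum_{i\geq0}\Big(g_m\big(T^{(j)}_{m-1}+T^{(j)}_m+T^{(j)}_{m+1}\big)\Big)^i .
\]
Set $t_m=2(1-\phi_m)\in[1,2]$. By~\eqref{eq:psi}, one third of the second
difference of $\phi$ at $m$ equals $2\phi_m^2/(1-2\phi_m)$. Hence
\begin{align*}
t_m\big(1-g_m(t_{m-1}+t_m+t_{m+1})\big)
&\geq(1-\phi_m)\Big(1+\phi_m+\frac{2\phi_m^2}{1-2\phi_m}-\phi_m^2\Big)\\
&\geq(1-\phi_m)\Big(1+\phi_m+\frac{\phi_m^2}{1-\phi_m}\Big)=1 .
\end{align*}
By induction $T^{(j)}_m\leq t_m$ for all $j$, and so $T_1\leq2$.
\end{proof}

The next lemma says that every part of an annealed walk with positive density
has many close pairs of points, on all scales up to a power of $n$.

\begin{lemma}\label{lem:compact}
For every $\eta\in(0,1)$ there are $D$ and $r_0$ such that for $n$ large, the
following holds outside a set of $\nu_n$-measure at most $e^{-\sqrt n}$. For
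every $J\subset\{0,\ldots,n\}$ with $\#J\geq\eta n$ and every integer
$r\in[r_0,n^{1/20}]$,
\[
\#\big\{(i,j)\in J^2: i\neq j,\ d(\gamma(i),\gamma(j))\leq Dr\big\}
\geq \frac{\eta^2}{80}\,nr^2 .
\]
\end{lemma}
\begin{proof}
We first pass to a general boundary. Slit $\q$ along $\gamma$. At each of the
$2n$ boundary vertices, attach in the external face an independent
quadrangulation with a general boundary, with law
$\frac34\cdot12^{-m}8^{-P}$. The resulting map determines $(\q,\gamma)$ and the
attached pieces. Since $x\cdot(3/4)^2=1/8$, its mass is exactly $12^{-m}8^{-P}$,
where $m$ and $2P$ are now its number of inner faces and its perimeter. The
attached half-perimeters have mean $1$, so $n\leq P\leq5n$ with probability at
least $1/2$.

The vertices $\gamma(0),\ldots,\gamma(n)$, taken on one side of the slit, are
distinct boundary vertices of the new map. Their mutual distances there are at
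least their distances in $\q$. Pointing a map only increases the total weight.
It is thus enough to prove the claim for all sets of at least $\eta n$
boundary positions in encoding (c), for each $P\in[n,5n]$, with failure
probability at most $e^{-n^{3/4}}$. For this we may drop the condition
$\br(2P)=0$ when computing probabilities.

Fix an integer $B\geq200/\eta$ and cut $\{0,\ldots,2P-1\}$ into blocks of $r^2$
consecutive positions, with a remainder. Call the block starting at $i_0$
\emph{good} if $|\br(i)-\br(i_0)|\leq Br$ on the block and all labels in the
trees attached to it exceed $\br(i_0)-B^2r$. The blocks are good independently
of each other. The first condition fails with probability at most $B^{-2}$.
For $i_0=0$, it implies that all trees of the block are attached before time
$H_{Br+1}$. By~\eqref{eq:Delta},
\[
\P\big(j+\Delta_j<B^2r\text{ for all }j\leq Br\big)
=\prod_{j=0}^{Br}\frac{B^2r-j}{B^2r-j+1}=1-\frac{Br+1}{B^2r+1}\geq1-\frac2B .
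\]
So a block is good with probability at least $1-3/B$.

The maximal geodesics started from the positions of a good block all pass
through the first corner after the block with label $\br(i_0)-B^2r$. If there
is no such corner, they all reach the extra vertex, whose label is then at
least $\br(i_0)-B^2r$. In both cases the vertices $\varphi(i)$ of the block are
within distance $4B^2r$ of each other. We take $D=4B^2$.

By Hoeffding's inequality, with probability at least $1-e^{-n^{3/4}}$, the
fraction of bad blocks is at most $6/B$ for every $r\leq n^{1/20}$. On this
event, at most $60n/B+r^2\leq\eta n/2$ positions lie outside the good blocks.
There are at most $10n/r^2$ blocks. By the Cauchy--Schwarz inequality, a set
of between $\eta n$ and $n+1$ positions contains at least
$\eta^2nr^2/40-(n+1)$ ordered pairs of distinct positions in a common good
block. This is at least $\eta^2nr^2/80$ when $r\geq r_0$.
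\end{proof}

\subsection{Frequent networks and rare networks}
In this section, $\cA$ is a set of networks with $L$ inner faces, and
$n>2L+1$. A quadrangulation containing a self-avoiding walk of length $n$ then
has more than $2L$ faces, so that Lemma~\ref{lem:overlap} applies to it. The
constants $C$ do not depend on $\cA$ or $L$.

\begin{lemma}\label{lem:pattern}
Suppose that $w^\times(\cA)\geq\beta$ with $\beta\in(0,1]$, and let
$k=\lfloor\beta n/(32L)\rfloor$. Then
\[
\nu_n\big(\#I_\cA(\q,\gamma)<k\big)\leq Cn\,2^{-k}.
\]
\end{lemma}
\begin{proof}
We may assume that $k\geq1$. Take a pair with $\#I_\cA(\q,\gamma)<k$ and choose
$k$ edges of $\gamma$ other than the root edge. Replace each of them by a
network of $\cA$, and reroute the walk along a crossing of this network. This
gives a pair $(\q',\gamma')$ whose length is at most $n+kL\leq2n$. Summed over
all choices, the mass is multiplied by $\binom{n-1}{k}w^\times(\cA)^k$.

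We bound the number of ways in which a given $(\q',\gamma')$ can arise.
Consider a copy that contributes to $I_\cA(\q',\gamma')$. If it shares a face
with an inserted network, it has the same poles by Lemma~\ref{lem:overlap}, and
so it contributes the same time. Otherwise it comes from a copy that
contributes to $I_\cA(\q,\gamma)$. Hence $\#I_\cA(\q',\gamma')\leq2k$, and there
are at most $4^k$ choices for the $k$ times at which the inserted crossings
begin. Given such a time $i$, the left boundary edge of the inserted network is
one of the $2L$ edges that follow the next step of $\gamma'$ around
$\gamma'(i)$. The right boundary edge is then determined, because the network
has $L$ faces. So there are at most $(8L)^k$ preimages.

Using~\eqref{eq:mass} for all lengths up to $2n$, we get
\[
\nu_n\big(\#I_\cA<k\big)\leq Cn\,\frac{(8L)^k}{\binom{n-1}k\beta^k}
\leq Cn\Big(\frac{8Lk}{(n-1)\beta}\Big)^k\leq Cn\,2^{-k}.\qedhere
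\]
\end{proof}

\begin{lemma}\label{lem:animal}
Let $1\leq k\leq n$ and $R=\lceil n/k\rceil$. Then
\[
w\big(\q:\ \#I_\cA(\q,\gamma)\geq k\text{ for some }\gamma\in\Gamma_n(\q)\big)
\leq\big(CR^{15}w(\cA)\big)^k .
\]
\end{lemma}
\begin{proof}
Choose $k$ copies that $\gamma$ starts to cross at distinct times. They have
distinct sets of poles, and hence no common face. Stop $\gamma$ at the end of
the last of these crossings. The stopped walk starts outside the copies and
visits each pole only once, so it meets their interiors only during the
crossings. Collapsing the copies gives a quadrangulation $\q'$ with $k$ marked
edges, which lie on a self-avoiding walk of length at most $n$ starting with
the root edge. Let $Z(\q')$ be the number of $k$-sets of edges of $\q'$ with
this property. We can recover $\q$ from $\q'$, the marked edges, their
orientations and the networks. The weight in the statement is therefore at
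most
\begin{equation}\label{eq:collapse}
(2w(\cA))^k\sum_{\q'}w(\q')Z(\q').
\end{equation}

Let $M=M(\q')$ be the largest number of edges within distance $R$ of a walk in
$\bigcup_{j\leq n}\Gamma_j(\q')$. Given a $k$-set on such a walk, add to it the
root edge and every $R$-th edge of the walk. The resulting set $S$ has at most
$3k$ elements and is connected for the relation of being within distance $R$.
We explore $S$ starting from the root edge. At each step, we examine the first
unexamined edge, in a fixed order, that lies within distance $R$ of an edge
already found to be in $S$. There are at most $M$ steps, and $S$ is determined
by the steps at which we find an edge of $S$. Consequently
\begin{equation}\label{eq:Z}
Z(\q')\leq2^{3k}\sum_{s\leq3k}\binom Ms\leq\Big(\frac{2e(M+3k)}{3k}\Big)^{3k}.
\end{equation}

It remains to control $M$. Slit $\q'$ along a walk in $\Gamma_j(\q')$. Add a
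vertex in the external face and join it to every second boundary vertex,
beginning with the origin of the walk, and root the map at this first new edge,
oriented away from the new vertex. For fixed $j$ this operation is injective,
and it produces a quadrangulation with $j$ more faces. An edge within distance
$R$ of the walk is now within distance $R+2$ of the root vertex. With
$D=4(R+6)^4$, Lemma~\ref{lem:quartic} and Markov's inequality give
\[
w(M>y)\leq\sum_{j\leq n}2\cdot12^je^{-y/D}\leq24^ne^{-y/D},\qquad y\geq0.
\]
Thus $M\leq D(4n+Y)$ with $w(Y>y)\leq e^{-y}$. Since $k\leq n$, it follows that
$\sum_{\q'}w(\q')(M+3k)^{3k}\leq(CDn)^{3k}$. By~\eqref{eq:Z}, the sum
in~\eqref{eq:collapse} is at most $(CDn/k)^{3k}\leq(CR^{15})^k$.
\end{proof}

\subsection{Rare networks that are easy to cross}
We come to the key proposition of the paper.

\begin{prop}\label{prop:key}
For arbitrarily large $L$, there is a set $\cA$ of networks with $L$ inner faces
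such that
\[
w^\times(\cA)\geq L^{-5}\qquad\text{and}\qquad w(\cA)\leq L^{-91}.
\]
\end{prop}
\begin{proof}
Let $K\geq1$ be a constant to be chosen below, and let $p$ tend to infinity. Set
$n=2p-1$ and $L=2\lfloor p^2/K\rfloor$, so that $L\leq n^2/K$. We view networks
with $L$ inner faces as rooted quadrangulations, and we call a vertex
\emph{black} if its distance to the root vertex is even.

\medskip\noindent\emph{Step 1: independent signs.}
We use two networks with two inner faces each. In $N_+$, the poles are joined
by an interior path with three edges. In $N_-$, the first pole is joined by a
double edge to a vertex $u$, and a pendant edge is attached to $u$ inside this
double edge. Thus $N_+$ has exactly one crossing and $N_-$ has none.

A \emph{switch} of $\q$ is a copy of $N_+$ or $N_-$ whose first pole is black
and which does not contain the root edge. Its sign is $\xi_\sigma=+1$ or $-1$
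accordingly. Neither network has an interior edge joining its poles. By
Lemma~\ref{lem:overlap}, distinct switches therefore have no face in common.
It follows that changing the sign of a switch neither creates nor destroys
other switches. Nor does it change the distances between poles of switches,
because the two poles of a switch are adjacent. The quadrangulations with $L$
faces thus split into classes, and in a uniform element of a class the signs
are independent and fair.

For distinct switches $\sigma$ and $\tau$, let $d(\sigma,\tau)$ be the distance
between their black poles, and put
\[
V_{\sigma\tau}=\frac{\mathbf 1\{d(\sigma,\tau)\leq n^{1/10}\}}{(d(\sigma,\tau)+4)^2},
\qquad V_{\sigma\sigma}=0,\qquad
X=\sum_{\sigma,\tau}V_{\sigma\tau}\,\xi_\sigma\xi_\tau .
\]
The matrix $V$ depends only on the class. Call a class \emph{regular} if
$\sum_\tau V_{\sigma\tau}^2\leq400\log L$ for every $\sigma$. In a regular
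class, the Hilbert--Schmidt norm and the operator norm of $V$ satisfy
\begin{equation}\label{eq:norms}
\|V\|_{\mathrm{HS}}^2\leq400L\log L,\qquad
\|V\|_{\mathrm{op}}\leq\max_\sigma\sum_\tau V_{\sigma\tau}
\leq400(n^{1/10}+4)^2\log L\leq n^{1/4}.
\end{equation}
Every switch has an interior edge at its black pole. Hence
$\sum_\tau V_{\sigma\tau}^2\leq U(\q,v)$, where $v$ is the black pole of
$\sigma$. By Lemma~\ref{lem:quartic} and a union bound over the $4L$ rootings,
\begin{equation}\label{eq:irregular}
\text{the irregular classes have total weight at most }8L^{-99}.
\end{equation}

\medskip\noindent\emph{Step 2: the trace left by a crossing.}
Consider the pairs $(N,\pi)$, where $N$ has $L$ inner faces and $\pi$ is a
crossing with $n$ edges, each pair having mass $12^{-L}x^{n-1}$. We obtain such
a pair by gluing two quadrangulations with $L/2$ inner faces and a simple
boundary of length $2p$ along all their boundary edges except the root edges.
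By~\eqref{eq:thin}, the total mass of the pairs is at least $c_K^2p^{-9}$.

Let $G$ be the set of switches in which $\pi$ uses an interior edge. The
endpoints of $\pi$ are those of the root edge, so they are not interior
vertices of a switch. Hence $\pi$ runs through each switch of $G$ from pole to
pole, and all switches of $G$ have sign $+1$. We claim that there is a constant
$c_1>0$, \emph{independent of $K$}, such that
\begin{equation}\label{eq:energy}
\sum_{\sigma,\tau\in G}V_{\sigma\tau}\geq2c_1n\log n
\end{equation}
outside a set of pairs of mass $o(p^{-9})$.

To see this, re-root the quadrangulation at the first edge of $\pi$. This maps
our pairs to pairs counted by $\nu_n$, at most $2L$-to-one, and multiplies
masses by $x$. Apply Lemma~\ref{lem:pattern} to the set $\{N_+\}$, for which
$w^\times=(x/12)^2$, and then Lemma~\ref{lem:compact} with
$\eta=(x/12)^2/100$. Outside a set of mass $o(p^{-9})$, the walk $\pi$ crosses
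at least $\eta n$ copies of $N_+$, and the conclusion of
Lemma~\ref{lem:compact} holds for the set $J$ of their entrance times. As
$n>3$, none of these copies contains the original root edge, so they belong to
$G$. Thus, for each $r\in[r_0,n^{1/20}]$, at least $\eta^2nr^2/80$ ordered pairs
of distinct switches in $G$ satisfy $d(\sigma,\tau)\leq Dr+2$. For
$\sigma\neq\tau$ and $n$ large,
\[
V_{\sigma\tau}\geq c\sum_r r^{-2}\,\mathbf 1\{d(\sigma,\tau)\leq Dr+2\},
\]
where $r$ runs over the powers of $2$ in $[r_0,n^{1/20}]$ and $c$ depends only
on $D$. Summing over $\sigma$ and $\tau$ proves~\eqref{eq:energy}.

\medskip\noindent\emph{Step 3: the set $\cA$.}
Let $t=c_1n\log n$. We define $\cA$ as the set of networks with $L$ inner faces
that either lie in an irregular class or satisfy $X\geq t$.

For independent fair signs and a symmetric matrix with zero diagonal, the
Hanson--Wright inequality~\cite{RuVe} states that
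\[
\P(X\geq t)\leq2\exp\Big(-c_2\min\Big\{\frac{t^2}{\|V\|^2_{\mathrm{HS}}},
\frac t{\|V\|_{\mathrm{op}}}\Big\}\Big)
\]
with a universal constant $c_2>0$. In a regular class, \eqref{eq:norms} and
$L\leq n^2/K$ give
\[
\frac{t^2}{\|V\|^2_{\mathrm{HS}}}\geq\frac{c_1^2K}{1600}\log L,
\qquad\frac t{\|V\|_{\mathrm{op}}}\geq c_1n^{3/4}.
\]
We now fix $K$ so that $c_2c_1^2K/1600\geq99$. Together
with~\eqref{eq:irregular}, this yields $w(\cA)\leq CL^{-99}\leq L^{-91}$ for
$p$ large.

For the bound on $w^\times(\cA)$, group the pairs $(N,\pi)$ into orbits under
sign changes of the switches outside $G$. These changes preserve the mass, the
walk $\pi$, the set $G$, regularity and property~\eqref{eq:energy}. In a uniform
element of an orbit, the signs are $+1$ on $G$, and independent and fair
elsewhere. If the orbit is regular and satisfies~\eqref{eq:energy}, then $X$
has mean at least $2t$, and by~\eqref{eq:norms} its variance is at most
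\[
4\|V\|^2_{\mathrm{op}}\,\#G+2\|V\|^2_{\mathrm{HS}}
\leq4n^{3/2}+800L\log L=o(t^2).
\]
By Chebyshev's inequality, $N\in\cA$ for at least half of the elements of such
an orbit. In an irregular orbit, $N\in\cA$ always. Step 2 now gives
$w^\times(\cA)\geq c_K^2p^{-9}/4$, and this exceeds $L^{-5}$ for $p$ large.
\end{proof}

\begin{remark}
The two logarithms play opposite roles. The mean shift~\eqref{eq:energy} is of
order $n\log n$, while the variance in~\eqref{eq:norms} is of order $L\log L$,
so one logarithm survives in $t^2/\|V\|_{\mathrm{HS}}^2$. It turns the factor
$K$, whose price in~\eqref{eq:thin} is only a constant, into an arbitrary power
of $L$.
\end{remark}

\begin{prop}\label{prop:finite}
There are $\mu<9/2$ and $c,C>0$ such that $w(c_n>\mu^n)\leq Ce^{-cn}$ for all
$n\geq 1$.
\end{prop}
\begin{proof}
Take $L$ and $\cA$ from Proposition~\ref{prop:key}, and let
$k=\lfloor n/(32L^6)\rfloor$. For $n$ large, $\lceil n/k\rceil\leq33L^6$, so the
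bound in Lemma~\ref{lem:animal} is at most $(C/L)^k$ with $C$ universal. We
choose $L$ so large that this is at most $2^{-k}$. Outside a set of weight
$2^{-k}$, the number $c_n(\q)$ then equals the number $c_n'(\q)$ of walks
$\gamma\in\Gamma_n(\q)$ with $\#I_\cA(\q,\gamma)<k$. Lemma~\ref{lem:pattern} with
$\beta=L^{-5}$ gives
\[
\sum_\q w(\q)\,c_n'(\q)\leq Cn\,2^{-k}(9/2)^n .
\]
By Markov's inequality,
$w\big(c_n>2^{-k/2}(9/2)^n\big)\leq2^{-k}+Cn\,2^{-k/2}$. Since $k$ grows
linearly in $n$, the claim follows.
\end{proof}

\subsection{Passing to the infinite map}
The coupling in the next lemma is that of Curien and Le Gall~\cite{CuLG}. We
include the argument because we need a quantitative form of it.

\begin{lemma}\label{lem:transfer}
Let $E$ be a property of rooted quadrangulations that depends only on the ball
of radius $n\geq1$ around the root vertex. For every integer $H\geq1$,
\[
\P(Q_\infty\in E)\leq CnH^{-1/2}+CH^{1/2}w(E)^{1/8}.
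\]
\end{lemma}
\begin{proof}
Encode $Q_\infty$ by an infinite labeled tree as in (b). Replace the subtree
above the spine vertex at height $H$ by an independent finite tree with law
$\rho_j$, where $j$ is the label of that vertex. The new tree has law
$\rho_0$ biased by the size $Z_H$ of generation $H$. Let $Q'$ be the
quadrangulation it encodes, with the same sign.

The labels along the spine form a centered random walk with steps in
$\{-1,0,1\}$. With probability at least $1-CnH^{-1/2}$, some spine vertex $v$
below height $H$ has label $-n-3$. Assume that this is the case. By the cactus
bound, in both maps the vertices within distance $n+1$ of the root of the tree
are not descendants of $v$, and their labels are at least $-n-1$. Starting from
a corner of such a vertex, the contour finds the successor before it reaches
$v$, so the successor is the same in both trees. Hence $Q_\infty$ and $Q'$ have
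the same ball of radius $n$.

Write $\P^\bullet$ for the law of the quadrangulation encoded by $\rho_0$. We
have $\rho_0(Z_H^2)=1+2H$, and so
$\P(Q'\in E)\leq(1+2H)^{1/2}\,\P^\bullet(E)^{1/2}$. The law $\P^\bullet$ is
proportional to $w$ biased by the number of vertices, which has a finite moment
of order $4/3$ under $w$. H\"older's inequality gives
$\P^\bullet(E)\leq Cw(E)^{1/4}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The property $c_n>\mu^n$ depends only on the ball of radius $n$. The first
claim follows from Proposition~\ref{prop:finite} and Lemma~\ref{lem:transfer},
applied with $H=\lceil e^{\delta n}\rceil$ for a small $\delta>0$. By the
Borel--Cantelli lemma, almost surely $c_n(Q_\infty)\leq\mu^n$ for all large $n$.
The law of the $\UIPQ$ is invariant under re-rooting along a simple random
walk~\cite{CuMeMi}, so the same holds almost surely for every choice of the
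root edge. Since all degrees are finite, the second claim follows.
\end{proof}

\section{Finite quadrangulations, the annealed model and further
remarks}\label{sec:further}
In a large finite quadrangulation, the bound holds for all starting edges at
once, as soon as the length of the walk is logarithmic in the size of the map.

\begin{corollary}
Let $Q_m$ be a uniform rooted quadrangulation with $m$ faces. There are
$\mu<9/2$ and $C$ such that the following holds with probability tending to one
as $m\to\infty$. For every $n\geq C\log m$, each oriented edge of $Q_m$ is the
first step of at most $\mu^n$ self-avoiding walks of length $n$.
\end{corollary}
\begin{proof}
The quadrangulations with $m$ faces have weight of order $m^{-5/2}$ and $4m$
oriented edges. By Proposition~\ref{prop:finite}, the probability of failure is
at most a constant times $m^{7/2}\sum_{n\geq C\log m}e^{-cn}$. This tends to
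zero if $C$ is large.
\end{proof}

Let $\P_n$ be the law of $Q_\infty$ biased by $c_n$, that is, the law of the map
in the annealed model with a walk of length $n$. Under $\P_n$, the map has
exponentially \emph{more} walks than expected.

\begin{corollary}
There are $\delta,C>0$ such that the event
$E_n=\{c_n\geq e^{\delta n}\,\E[c_n(Q_\infty)]\}$ satisfies
$\P_n(E_n)\geq1-Ce^{-\delta n}$ and $\P(Q_\infty\in E_n)\leq e^{-\delta n}$.
\end{corollary}
\begin{proof}
The second bound is Markov's inequality. For the first, distinguishing whether
$c_n\leq\mu^n$ gives
\[
1-\P_n(E_n)\leq\frac{\mu^n}{\E[c_n(Q_\infty)]}
+e^{\delta n}\,\P\big(c_n(Q_\infty)>\mu^n\big).
\]
We conclude by~\eqref{eq:annealed} and Theorem~\ref{thm:main}, taking $\delta$
small.
\end{proof}

\noindent\textbf{Concluding remarks.} The gap between $\mu$ and $9/2$ that our
proof produces is extremely small, and we have no prediction for the value of
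the quenched constant. The last corollary suggests that a uniform self-avoiding
walk on a fixed sample of the $\UIPQ$ need not resemble the annealed walk
of~\cite{CaCu,GwMi}. Its displacement exponent remains unknown.

The surgery in Section~\ref{sec:proof} uses little about quadrangulations,
whereas Lemmas~\ref{lem:quartic} and~\ref{lem:compact} use the exact laws of
Section~\ref{sec:encodings}. The analogs of these laws for triangulations are
given in~\cite{BaMiRi}. We therefore expect Theorem~\ref{thm:main} to have a
counterpart for the uniform infinite planar triangulation, but we have not
carried out the proof.

\begin{thebibliography}{99}
\small
\bibitem{BaMiRi} E.~Baur, G.~Miermont and L.~Richier. Geodesic rays in the
uniform infinite half-planar quadrangulation return to the boundary.
arXiv:1605.04572, 2016.
\bibitem{BeGaRi} E.~A. Bender, Z.-C. Gao and L.~B. Richmond. Submaps of maps. I.
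General 0--1 laws. \emph{J. Combin. Theory Ser. B} 55, 1992.
\bibitem{Be} J.~Bettinelli. Scaling limit of random planar quadrangulations with
a boundary. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 51, 2015.
\bibitem{BoDFGu} J.~Bouttier, P.~Di Francesco and E.~Guitter. Planar maps as
labeled mobiles. \emph{Electron. J. Combin.} 11, 2004.
\bibitem{BoGu} J.~Bouttier and E.~Guitter. Distance statistics in
quadrangulations with a boundary, or with a self-avoiding loop.
\emph{J. Phys. A} 42, 2009.
\bibitem{CaCu} A.~Caraceni and N.~Curien. Self-avoiding walks on the UIPQ. In
\emph{Sojourns in Probability Theory and Statistical Physics III}, Springer,
2019.
\bibitem{ChDu} P.~Chassaing and B.~Durhuus. Local limit of labeled trees and
expected volume growth in a random quadrangulation. \emph{Ann. Probab.} 34,
2006.
\bibitem{CoGaGrKe} J.~T. Cox, A.~Gandolfi, P.~S. Griffin and H.~Kesten. Greedy
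lattice animals I: upper bounds. \emph{Ann. Appl. Probab.} 3, 1993.
\bibitem{CuLG} N.~Curien and J.-F. Le Gall. The Brownian plane.
\emph{J. Theoret. Probab.} 27, 2014.
\bibitem{CuMeMi} N.~Curien, L.~M\'enard and G.~Miermont. A view from infinity of
the uniform infinite planar quadrangulation. \emph{ALEA} 10, 2013.
\bibitem{CuMi} N.~Curien and G.~Miermont. Uniform infinite planar
quadrangulations with a boundary. \emph{Random Structures Algorithms} 47, 2015.
\bibitem{DuKo} B.~Duplantier and I.~Kostov. Conformal spectra of polymers on a
random surface. \emph{Phys. Rev. Lett.} 61, 1988.
\bibitem{GiLaTo} G.~Giacomin, H.~Lacoin and F.~L. Toninelli. Marginal relevance
of disorder for pinning models. \emph{Comm. Pure Appl. Math.} 63, 2010.
\bibitem{GwMi} E.~Gwynne and J.~Miller. Convergence of the self-avoiding walk on
random quadrangulations to SLE$_{8/3}$ on $\sqrt{8/3}$-Liouville quantum
gravity. \emph{Ann. Sci. \'Ec. Norm. Sup\'er.} 54, 2021.
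\bibitem{Ke} H.~Kesten. On the number of self-avoiding walks.
\emph{J. Math. Phys.} 4, 1963.
\bibitem{Kr} M.~Krikun. Local structure of random quadrangulations.
arXiv:math/0512304, 2005.
\bibitem{La1} H.~Lacoin. New bounds for the free energy of directed polymers in
dimension $1+1$ and $1+2$. \emph{Comm. Math. Phys.} 294, 2010.
\bibitem{La2} H.~Lacoin. Non-coincidence of quenched and annealed connective
constants on the supercritical planar percolation cluster.
\emph{Probab. Theory Related Fields} 159, 2014.
\bibitem{RuVe} M.~Rudelson and R.~Vershynin. Hanson--Wright inequality and
sub-Gaussian concentration. \emph{Electron. Commun. Probab.} 18, 2013.
\bibitem{Sc} G.~Schaeffer. \emph{Conjugaison d'arbres et cartes combinatoires
al\'eatoires}. PhD thesis, Universit\'e Bordeaux I, 1998.
\end{thebibliography}
\end{document}
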